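# Expert aggregation by splitting at vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang and Zhang proved that calibrated experts can be aggregated in polynomial time into a Blackwell-undominated expert that dominates a given target. They also gave an additive FPTAS for minimizing a proper loss under the same dominance constraint. We give a short, self-contained proof of their theorem. Our algorithm repeatedly splits one prediction into two by linear programming. A single invariant, that the current solution projects to a vertex of an explicit polytope, bounds both the number of splits and the size of the numbers. The proof also handles any number of outcomes and, for binary outcomes, any number of targets.

## 1. Introduction

### Previous results

The theorem is due to Tang and Zhang [1, Theorem 1.1; formally, Theorems 4.1 and 5.1]. Theirs is the only proof I know of. The difficult part is finding an undominated expert. Their proof of this part has eleven auxiliary statements and five stages:

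1. Reduce to the predictions of the extreme rays of a cone, of which there may be exponentially many.
2. Maximize the probabilities of these predictions lexicographically.
3. Show that the optimum has small support, by pruning and counting the binding constraints of an exponential-size linear program (LP).
4. Bound the numerators and denominators of all extreme-ray predictions.
5. Find each prediction in the support by accelerated Stern–Brocot search, with another LP as the comparison oracle.

A later paper [2] of the same authors finds maximal refinements by repeatedly splitting vectors into extreme rays. It uses a different, state-by-state order. Its output can be Blackwell-dominated, as the example in Section 4 shows.

### What is new

The main contribution is the algorithm and proof in Section 4, which use none of the five stages. The algorithm is one loop: *while some prediction can be split, split it as strongly as possible.* It solves O(n+m) LPs, where n is the number of states and m is the number of predictions of the target. The new ingredient is the vertex invariant in Step 3.

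The proof uses only three outside facts, all in [4]:

- a point outside a compact convex set is strictly separated from it by a hyperplane;
- rational LPs are solvable in polynomial time;
- a vertex of a rational polytope has encoding length polynomial in that of the defining system.

Section 6 extends the theorem to any number of targets, and to any number of outcomes. In [1], the number of targets is fixed and the outcome is binary. The appendix gives a short proof of the hardness theorems of [1] and strengthens "no PTAS" to "no constant-factor approximation".

### Borrowed ideas

The model, the labelling of output atoms by target atoms, and the LP in Section 5 come from [1]. For that LP, I only shorten the analysis. Repeated splitting appears in [2]. Lemma 2 is a finite case of Blackwell's theorem [3], and I include its standard proof. The rescaling in Step 4 is the usual Carathéodory argument.

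## 2. The model and the theorem

There are n states, with known prior probabilities $\lambda_s>0$. In state $s$, a binary outcome equals 1 with unknown probability $q_s$. For $v\in\mathbb R^n$, put

$$
\lambda(v)=\sum_s\lambda_sv_s,\qquad Y(v)=\sum_s\lambda_sq_sv_s,\qquad \phi(v)=(\lambda(v),Y(v)).
$$

We are given any number of input experts, each with finitely many reports. A report consists of a value $p$ and the vector $\rho\in[0,1]^n$ of probabilities with which that value is reported in each state. The vectors of one expert sum to $\mathbf 1$. The experts are calibrated, meaning that $Y(\rho)=p\lambda(\rho)$ for each report. All input numbers are rational.

Let $S$ be the span of all the report vectors, and let $K=S\cap\mathbb R^n_{\ge0}$. Since $\phi$ is known on a spanning set of $S$, Gaussian elimination gives equations for $S$ and a rational matrix representing $\phi$ on $S$. Each nonzero $v\in K$ has *mass* $\lambda(v)>0$ and *prediction* $p(v)=Y(v)/\lambda(v)\in[0,1]$.

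As in [1, Section 3], a *constructible expert* is a tuple

$$
x=(x_1,\dots,x_N)\in K^N\qquad\text{with}\qquad \sum_i x_i=\mathbf 1.
$$

From now on we just say *expert*, and call the $x_i$ its *atoms*. In state $s$, the expert reports $p(x_i)$ with probability $(x_i)_s$, so it is calibrated. We allow zero atoms and repeated predictions. Deleting the former and merging the latter does not change what the expert reports.

The *profile* of $x$ is $\phi(x)=(\phi(x_1),\dots,\phi(x_N))$. It determines the distribution of the prediction. For a function $h$ on $[0,1]$, write $E_xh=\sum_{x_i\ne0}\lambda(x_i)h(p(x_i))$. The integrated CDF of the prediction is

$$
I_x(t)=E_x\,(t-\cdot)_+=\sum_i\bigl(t\lambda(x_i)-Y(x_i)\bigr)_+ . \tag{1}
$$

We say that $y$ *dominates* $x$, written $y\succeq x$, if $I_y\ge I_x$ on $[0,1]$. We write $y\succ x$ if, in addition, $I_y\ne I_x$. An expert $x$ is *undominated* if no expert $y$ satisfies $y\succ x$.

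Under a proper loss, the expected loss of $x$ is $E_xR$, where $R$ is the concave Bayes risk of the loss. Following [1], the loss is *regular* if, in time polynomial in $1/\varepsilon$, one can compute $c_1,\dots,c_T\in\mathbb Q^2$ with

$$
R(p)\le\min_k\, c_k\cdot(1,p)\le R(p)+\varepsilon\qquad(0\le p\le1). \tag{2}
$$

**Theorem 1.** Let $f=(f_1,\dots,f_m)$ be a given target expert with nonzero rational atoms, for example one of the input experts.

**(a)** A polynomial-time algorithm returns $f$ if $f$ is undominated, and otherwise returns an undominated expert $x\succ f$. The output has at most $n+2m$ atoms.

**(b)** For every regular proper loss and every $\varepsilon>0$, one can find an expert $x\succeq f$ with
$$E_xR\le\inf_{y\succeq f}E_yR+\varepsilon$$
in time polynomial in the input size and $1/\varepsilon$.

Part (a) gives Theorem 4.1 of [1], and part (b) gives Theorem 5.1.

## 3. Blackwell's lemma

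By (1) and the inequality $(a+b)_+\le a_++b_+$, replacing two atoms by their sum can only lower the integrated CDF. We need the following converse.

**Lemma 2.** If $y\succeq x$, there are numbers $\gamma_{ij}\ge0$, with $\sum_i\gamma_{ij}=1$ for each $j$, such that the expert with atoms $\tilde x_i=\sum_j\gamma_{ij}y_j$ has the same profile as $x$.

*Proof.* As $\gamma$ varies, the profiles $\phi(\tilde x)$ form a compact convex set. If $\phi(x)$ lies outside it, separation gives vectors $b_i\in\mathbb R^2$ with

$$
\sum_i b_i\cdot\phi(x_i)\;>\;\max_\gamma\sum_{i,j}\gamma_{ij}\,b_i\cdot\phi(y_j)\;=\;\sum_j\max_i\, b_i\cdot\phi(y_j).
$$

Put $h(p)=\max_i b_i\cdot(1,p)$. The left side is at most $E_xh$, and the right side equals $E_yh$.

The function $h$ is convex and piecewise linear. On $[0,1]$ it is therefore an affine function plus a nonnegative combination of functions $(t-p)_+$ with $t\in(0,1)$. The affine part has the same expectation under every expert, because the atoms sum to $\mathbf 1$. So $y\succeq x$ gives $E_xh\le E_yh$, a contradiction. ∎

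## 4. Proof of Theorem 1(a)

It is not enough to split the atoms of $f$ as they stand. Here is a variant of an example in [2]. Take four equally likely states with $q=(0.1,0.7,0.3,0.9)$, and two input experts:

- $f$ has atoms $(1,1,0,0)$ and $(0,0,1,1)$, with predictions $0.4$ and $0.6$;
- $g$ has atoms $(1,0,1,0)$ and $(0,1,0,1)$, with predictions $0.2$ and $0.8$.

The atoms of $f$ span extreme rays of $K$, so they have no nontrivial split, and yet $g\succ f$. However, the expert $(\frac23g_1+\frac13g_2,\ \frac13g_1+\frac23g_2)$ has the same profile as $f$ and can be split. We therefore fix only the profile and let the atoms move.

### The algorithm

Let $x=(x_1,\dots,x_N)$ be an expert with nonzero atoms. For $i\le N$, define the linear function

$$G_i(v)=Y(v)-p(x_i)\lambda(v).$$

> **Split$(x,i)$.** Consider all experts $y=(y_1,\dots,y_{N+1})$ with $\phi(y_j)=\phi(x_j)$ for every $j\le N$ other than $i$. Among them, maximize the *gain* $G_i(y_{N+1})$. Break ties by maximizing the mass $\lambda(y_{N+1})$.

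This takes two LPs. The feasible set is bounded and contains $(x_1,\dots,x_N,0)$, which has gain zero. Since the atoms of both $x$ and $y$ sum to $\mathbf 1$, every feasible $y$ satisfies

$$
\phi(y_i)+\phi(y_{N+1})=\phi(x_i). \tag{3}
$$

> **Algorithm.** Start with $x=f$. While Split$(x,i)$ has positive gain for some $i$, replace $x$ by an optimal solution of that program. Return $x$.

### Step 1. Each split is a strict improvement and keeps all atoms nonzero

Let $y$ be feasible for Split$(x,i)$, with gain $\delta>0$. By (3), $G_i(y_i)=-\delta$, so both $y_i$ and $y_{N+1}$ are nonzero. The other atoms keep their positive masses.

Merging $y_i$ and $y_{N+1}$ gives an expert with the profile of $x$, so $y\succeq x$. At $t=p(x_i)$, formula (1) gives $I_y(t)=I_x(t)+\delta$. Hence $y\succ x$.

### Step 2. If no split has positive gain, then $x$ is undominated

Suppose $y\succeq x$, and take $\gamma$ and $\tilde x$ from Lemma 2. Fix $i$. For any $j$, remove the piece $\gamma_{ij}y_j$ from $\tilde x_i$ and make it atom $N+1$. The resulting expert is feasible for Split$(x,i)$, so $G_i(\gamma_{ij}y_j)\le0$.

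The sum of these numbers over $j$ is $G_i(\tilde x_i)=0$, so each of them is zero. Thus every nonzero piece $\gamma_{ij}y_j$ has prediction $p(x_i)$.

So $\tilde x$ arises from $y$ by cutting atoms into proportional pieces and merging pieces with equal predictions. Neither operation changes the distribution of the prediction. Hence $I_y=I_{\tilde x}=I_x$.

### Step 3. The profile is always a vertex

Label each atom by the target atom it descends from. Initially $\sigma(i)=i$, and when atom $i$ is split, the new atom $N+1$ also gets the label $\sigma(i)$. For a labelling $\sigma:[N]\to[m]$, define the polytope

$$
P_\sigma=\Bigl\{x\in K^N:\ \sum_i x_i=\mathbf 1,\quad \sum_{i:\,\sigma(i)=a}\phi(x_i)=\phi(f_a)\ \text{ for all }a\in[m]\Bigr\}. \tag{4}
$$

By (3), the current expert always lies in $P_\sigma$ for the current labelling $\sigma$.

**Invariant.** *The current profile $\phi(x)$ is a vertex of the polytope $\phi(P_\sigma)$.*

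Initially $\phi(P_\sigma)$ is the single point $\phi(f)$. Suppose the invariant holds for $x$. Let $y$ be optimal for Split$(x,i)$, and let $\tau$ be its labelling. Suppose that

$$\phi(y)=\tfrac12\bigl(\phi(y')+\phi(y'')\bigr)\qquad\text{with } y',y''\in P_\tau.$$

In each of $y'$ and $y''$, merge atom $N+1$ into atom $i$. This gives two points of $P_\sigma$ whose profiles average to the vertex $\phi(x)$, so both profiles equal $\phi(x)$. Hence $y'$ and $y''$ are feasible for Split$(x,i)$.

Their gains average to the maximum gain, so both attain it. Their last atoms then both attain the maximum mass, for the same reason. The gain and the mass determine $\phi$ of the last atom. By (3) and the constraints of Split, this determines the whole profile. So $\phi(y')=\phi(y'')$, which proves that $\phi(y)$ is a vertex of $\phi(P_\tau)$.

### Step 4. A vertex has few atoms and few bits

**Few atoms.** Suppose $N>n+2m$. Then the $n+2m$ homogeneous equations

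$$
\sum_i\theta_ix_i=0,\qquad \sum_{i:\,\sigma(i)=a}\theta_i\phi(x_i)=0\quad(a\in[m])
$$

have a nonzero solution $\theta\in[-1,1]^N$. Both tuples $((1\pm\theta_i)x_i)_i$ lie in $P_\sigma$. Their profiles average to $\phi(x)$, and they differ because every atom has positive mass. This contradicts the invariant.

So $N\le n+2m$ throughout. Since $N$ starts at $m$ and grows by one with each split, there are at most $n+m$ splits.

**Few bits.** The preimage of the vertex $\phi(x)$ in $P_\sigma$ is a nonempty face, so $\phi(x)$ is the image of a vertex of $P_\sigma$. The coefficients in (4) come from the input alone, not from earlier LP solutions, and $N\le n+2m$. The encoding length of $\phi(x)$ is therefore bounded by one fixed polynomial in the input size, throughout the run.

Split$(x,i)$ depends on $x$ only through $\phi(x)$. So every LP has polynomial size, and the algorithm runs in polynomial time.

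By Step 2, the output is undominated. If no split was made, the output is $f$. Otherwise it strictly dominates $f$, by Step 1. This proves (a). ∎

*Remark.* If atom $i$ has no split of positive gain, this remains true after another atom is split. Indeed, merging the two parts of that other atom turns a feasible point of the new program into a feasible point of the old one, with the same gain. So no index needs to be tested again after it fails, and $O(n+m)$ LPs suffice.

## 5. Proof of Theorem 1(b)

Take $c_1,\dots,c_T$ as in (2). Index atoms by pairs $(a,k)\in[m]\times[T]$, with labels $\sigma(a,k)=a$. Solve the polynomial-size LP

$$
\text{minimize}\quad C(x)=\sum_{a,k}c_k\cdot\phi(x_{a,k})\quad\text{over }x\in P_\sigma .
$$

Every $x\in P_\sigma$ dominates $f$, because merging atoms with equal labels gives the profile of $f$. Also $E_xR\le C(x)$, by the first inequality in (2).

Now let $y\succeq f$ be any expert, with its zero atoms deleted. Take $\gamma$ from Lemma 2 applied to $y$ and $f$. For each $j$, let $k(j)$ minimize $c_k\cdot\phi(y_j)$, and put

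$$x'_{a,k}=\sum_{j:\,k(j)=k}\gamma_{aj}\,y_j .$$

Then $x'\in P_\sigma$. In particular, taking $y=f$ shows that the LP is feasible. By the second inequality in (2), an optimal solution $x$ satisfies

$$
E_xR\le C(x)\le C(x')=\sum_j\min_k\, c_k\cdot\phi(y_j)\le E_yR+\varepsilon .
$$

This proves (b). ∎

One can also make this output undominated, by running the algorithm of Section 4 on it. Splitting does not increase the loss, because $R$ is concave.

## 6. Extensions

**External targets, and any number of them.** Suppose the targets are given only as finitely supported rational distributions on $[0,1]$, each with mean $\mu=Y(\mathbf 1)$. Let $J$ be the pointwise maximum of their integrated CDFs, viewed as functions on $\mathbb R$.

The function $J$ is a maximum of polynomially many affine functions. It equals $0$ for $t\le0$ and $t-\mu$ for $t\ge1$. Let $w_a$ be the jump in its slope at the breakpoint $t_a$. Then $J(t)=\sum_aw_a(t-t_a)_+$, with $\sum_aw_a=1$ and $\sum_aw_at_a=\mu$. This is the well-known Blackwell supremum for binary outcomes; see, for example, [5, Section 3.2].

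An expert $y$ dominates every target exactly when $I_y\ge J$. The proof of Lemma 2 uses only the profile of $x$ and the fact that its entries sum to $\phi(\mathbf 1)$. So if such a $y$ exists, there is an expert $f$ with profile $((w_a,w_at_a))_a$, and then $I_f=J$.

One LP therefore either finds such an $f$ or shows that no expert dominates all the targets. Dominating $f$ is equivalent to dominating every target, so Theorem 1 applies. The running time is polynomial even when the number of targets is part of the input.

**Any number of outcomes.** With $d$ outcomes, let $Y_c(v)$ be the joint probability of atom $v$ and outcome $c$. Put $\phi=(Y_1,\dots,Y_d)$ and $p=\phi/\lambda$. Dominance is now the convex order: $y\succeq x$ means $E_yh\ge E_xh$ for every convex $h$ on the simplex. Lemma 2 follows from the same separation argument.

Use one Split program for each atom $i$ and outcome $c$, with gain $Y_c-p_c(x_i)\lambda$. Break ties by maximizing $Y_1,\dots,Y_d$ of the last atom in turn. The four steps then carry over as follows.

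1. A split is an improvement by Jensen's inequality. It is strict for $h(p)=(p_c(x_i)-p_c)_+$.
2. Step 2 is applied to each outcome $c$.
3. Step 3 holds because the tie-breaking determines $\phi$ of the last atom.
4. Step 4 has $n+dm$ equations. The values fixed during tie-breaking are coordinates of the new vertex, so they too have polynomial length.

Thus Theorem 1(a) holds with at most $n+dm$ atoms, in time polynomial in the input size, with $d$ part of the input.

## Appendix. Deterministic experts

An expert is *deterministic* if its atoms are 0/1 vectors once equal predictions are merged. The Brier loss of report $p$ on outcome $z$ is $(p-z)^2$. The following implies Theorems 6.1 and 6.2 of [1]. The reduction keeps their layout of items and two blocks, but uses a simpler auxiliary expert.

**Theorem 3.** Consider instances with a uniform prior and two input experts, one of which is the constant target $f\equiv\frac12$. When only deterministic experts are allowed, the search problem of Theorem 1(a) is NP-hard. So is approximating the minimum Brier loss within any constant factor.

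*Proof.* We reduce from PARTITION [6]: given positive integers $a_1,a_2,\dots$ with sum $A$, can they be divided into two parts of equal sum?

We may assume that the integers are distinct. To arrange this, replace each $a_j$ by the pair $2^jA$ and $2^jA+a_j$. A balanced partition must separate every pair. Indeed, if $j$ were the last unseparated pair, it would contribute at least $2^{j+1}A$ to the difference of the two sums, while all other pairs together contribute at most $(2^{j+1}-3)A$. When all pairs are separated, the difference is $\sum_j\pm a_j$, so the answer is unchanged.

After scaling, we have distinct positive weights $w_1,\dots,w_r$ with sum 1, and we ask for a set $U$ of weight $\frac12$.

Fix an integer $D\ge3$. The states are the $r$ items, with $q=\frac12$, and two blocks $B_+$ and $B_-$ of $Dr$ states each, with $q=1-\frac1D$ and $q=\frac1D$ respectively. The prior is uniform, so $f\equiv\frac12$ is calibrated. The second input expert has the atoms

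$$
\rho_{j,\pm}=\tfrac12e_j+w_j\mathbf 1_{B_\pm},\qquad\text{with}\qquad
p(\rho_{j,\pm})=\frac12\pm\Bigl(\frac12-\frac1D\Bigr)\frac{2Drw_j}{1+2Drw_j}.
$$

These atoms sum to $\mathbf 1$ and have distinct predictions, so $S$ is their span. Each atom, and hence each $v\in S$, takes constant values $v_+$ and $v_-$ on the two blocks and satisfies

$$\sum_jw_jv_j=\tfrac12(v_++v_-).$$

Let $v\in S$ be a 0/1 vector. If $v_+=v_-$, then $v$ is $0$ or $\mathbf 1$. Otherwise $v$ selects items of total weight $\frac12$. So on a NO instance the only deterministic expert is $f$, whose Brier loss is $\frac14$.

On a YES instance, $2\sum_{j\in U}\rho_{j,+}$ is the indicator of $U\cup B_+$. Together with its complement, it forms a deterministic expert. Its two predictions lie on opposite sides of $\frac12$, so it strictly dominates $f$. There are finitely many deterministic experts, so one that is undominated among them also strictly dominates $f$. The search problem therefore decides PARTITION.

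The Brier loss of this two-cell expert is at most that of reporting 1 and 0 on the same two cells. That loss is at most $\frac1D+\frac1{2(2D+1)}<\frac2D$. So an approximation within a factor $D/8$ also decides PARTITION, and $D$ is an arbitrary constant. ∎

## References

[1] W. Tang and H. Zhang. *Algorithmic Expert Aggregation.* arXiv:2607.08744, 2026.

[2] W. Tang and H. Zhang. *Refinement as a Service: Algorithmic Predictor Refinement.* arXiv:2610.11415; NeurIPS 2026.

[3] D. Blackwell. Equivalent comparisons of experiments. *Annals of Mathematical Statistics* 24 (1953), 265–272.

[4] A. Schrijver. *Theory of Linear and Integer Programming.* Wiley, 1986.

[5] H. de Oliveira, Y. Ishii and X. Lin. *Robust Aggregation of Correlated Information.* arXiv:2106.00088.

[6] R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, Plenum, 1972, 85–103.
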